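\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\scD}{\mathscr{D}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The rational cuspidal subgroup of $J_0(p^2M)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and $M$ a squarefree positive integer. Guo, Yang, Yoo and Yu
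proved that every rational point of the cuspidal subgroup of $J_0(p^2M)$ is the
class of a rational cuspidal divisor. We give a short proof of their theorem.
We filter the modular units by the position of their first nonconstant Fourier
coefficient, and show that each graded piece has trivial first Galois
cohomology. This requires the value of just one Fourier coefficient of a product
of Weierstrass units.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $N$ be a positive integer. We write $X_0(N)$ for the modular curve of
$\Gamma_0(N)$, with its canonical model over $\Q$, and $J_0(N)$ for its
Jacobian. For prime $N$, Mazur \cite{M77} confirmed Ogg's conjecture that the
difference of the two cusps generates $J_0(N)(\Q)_{\mathrm{tors}}$.

At a general level the cusps give rise to two groups of rational points. Call a
divisor \emph{cuspidal} if it is supported on the cusps, and \emph{rational} if
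it is fixed by $\Gal(\overline{\Q}/\Q)$. The \emph{rational cuspidal subgroup}
$\scC_N(\Q)$ consists of the points of $J_0(N)(\Q)$ represented by a cuspidal
divisor. The \emph{rational cuspidal divisor class group} $\scC(N)$ consists of
those represented by a rational cuspidal divisor. Thus
\[
\scC(N)\subseteq\scC_N(\Q).
\]
Following a question of Ribet, Yoo conjectured that equality always holds
\cite[Conj.~1.3]{Yoo}. Write $N=L^2M$ with $M$ squarefree. Equality has been
proved in the following cases:
\begin{enumerate}
\item $L$ divides $24$, by Wang and Yang \cite{WY20};
\item $L$ is a prime, by Guo, Yang, Yoo and Yu \cite{GYYY};
\item $L$ is odd and has at most two prime divisors, by Yoo and Yu \cite{YY};
\item $L$ is arbitrary, in a recent preprint of Najman, Nie, Wei, Zhu and Zou
\cite{NNWZZ}.
\end{enumerate}
The last work shows that both groups equal $J_0(N)(\Q)_{\mathrm{tors}}$. It
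relies on the unbounded denominators theorem of Calegari, Dimitrov and Tang, and
it reports that Laurent has announced a proof which also uses that theorem.

Our aim is a short and elementary proof of the second case, which is
\cite[Th.~1.4]{GYYY}.

\begin{thm}\label{thm:main}
If $p$ is a prime and $M$ is a squarefree positive integer, possibly divisible
by $p$, then $\scC_N(\Q)=\scC(N)$ for $N=p^2M$.
\end{thm}

The proofs in \cite{WY20,GYYY,YY} first express every modular unit as a product
of generalized eta functions. They then decide when such a product is invariant
under $\Gamma_0(N)$, by computing multiplier systems and orders at cusps. We need
neither step, nor the theorem of Manin and Drinfeld. We use only a few units
whose invariance is evident, and a comparison of ranks takes care of all the
others.

\begin{notation}\label{nota}
\leavevmode
\begin{itemize}
\item We put $q=e^{2\pi i\tau}$ and $\zeta_n=e^{2\pi i/n}$.
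\item With $N=L^2M$ as above, we put $K=\Q(\zeta_L)$, $\cO=\Z[\zeta_L]$ and
$G=\Gal(K/\Q)$.
\item The group of all cuspidal divisors on $X_0(N)$ is denoted by $\scD$.
\item A \emph{modular unit} is a nonzero meromorphic function on $X_0(N)(\C)$
whose divisor lies in $\scD$. For $n\geq1$, we let $U_n$ be the group of modular
units of the form $1+O(q^n)$.
\item Taking the coefficient of $q^n$ is a homomorphism $U_n\to\C$ with kernel
$U_{n+1}$. Its image is denoted by $A_n$.
\end{itemize}
\end{notation}

Besides the classical properties of the Weierstrass $\wp$-function recalled in
Section~\ref{sec:units}, we use three standard facts about $X_0(N)$.
\begin{enumerate}
\item[(F1)] The function field of $X_0(N)$ over $\Q$ is $\Q(j(\tau),j(N\tau))$
\cite[Ch.~6]{Sh71}. Hence $\sigma\in\Aut(\C)$ acts on a function $f$ through the
coefficients of its $q$-expansion, and $\dv(\sigma f)=\sigma(\dv f)$.
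\item[(F2)] The Galois orbits of cusps are indexed by the positive divisors $c$
of $N$. The orbit indexed by $c$ has $\varphi(z)$ elements, each defined over
$\Q(\zeta_z)$, where $z=\gcd(c,N/c)$. The cusp $\infty$ is rational. (See
\cite[Sec.~2]{Yoo}.) Since $z$ divides $L$, the group $\scD$ is a $G$-module.
\item[(F3)] For even $k\geq2$, the cusp forms of weight $k$ on $\Gamma_0(N)$ have
a basis contained in $\Z[[q]]$ \cite[Th.~3.52]{Sh71}.
\end{enumerate}

Here are the units we need.

\begin{defn}
Fix an integer $\ell\geq3$, and put $\Lambda_\tau=\Z\ell\tau+\Z$. For a nonzero
pair $(x,y)\in(\Z/\ell\Z)^2$, let
\[
\wp_{x,y}(\tau):=(2\pi i)^{-2}\,\wp(x\tau+y/\ell;\Lambda_\tau).
\]
For $h\in\Z/\ell\Z$, let
\[
W_h:=\prod_{x\in(\Z/\ell\Z)^\times/\{\pm1\}}
\frac{\wp_{0,\,1/x}-\wp_{x,\,(h+1)/x}}{\wp_{0,\,1/x}-\wp_{x,\,h/x}},
\]
where the subscripts are computed in $\Z/\ell\Z$. As $\wp$ is even, $x$ and $-x$
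give the same factor.
\end{defn}

\begin{thm}\label{thm:units}
The function $W_h$ is a modular unit on $X_0(\ell^2)$, and
\[
W_h=1+\zeta_\ell^{h-1}(1-\zeta_\ell)^3\,q+O(q^2).
\]
\end{thm}

Taking $\ell=p$, we obtain enough information about every group $A_n$.

\begin{thm}\label{thm:coeff}
Let $N=p^2M$ with $p$ an odd prime and $M$ squarefree, and let $n\geq1$.
\begin{enumerate}
\item If $n$ divides $M$, then $p^3\cO\subseteq A_n\subseteq\cO$.
\item If $n$ does not divide $M$, then $A_n\subseteq\Z$.
\end{enumerate}
\end{thm}

In both cases $H^1(G,A_n)=0$. It follows that $H^1(G,U_1)=0$, and this gives
Theorem~\ref{thm:main}.

Several ingredients come from earlier work. Weierstrass units are classical
\cite[Ch.~2]{KL}. The study of modular units one Fourier coefficient at a time,
together with the integrality argument in Lemma~\ref{lem:integral}, goes back to
Kubert and Lang \cite[Ch.~4]{KL}; see also Streng \cite{St23}. Our product over
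the pairs $(x,h/x)$ is modelled on the functions $F_{m,h}$ of \cite{GYYY}. That
paper also matches Fourier coefficients with the number of cusps, and it uses the
basis $\zeta_p,\dots,\zeta_p^{p-1}$ and the coprimality of $p$ and $p-1$. The
translation of the problem into Galois cohomology is standard (cf.\
\cite[Th.~15.1]{NNWZZ}). What we add is to compute this cohomology on the groups
$A_n$. There an index which is a power of $p$ does no harm, so Weierstrass units
can take the place of a full set of generators.

Section~\ref{sec:units} contains the proof of Theorem~\ref{thm:units}, and
Section~\ref{sec:coeff} that of Theorem~\ref{thm:coeff}. In
Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}, and we note that the
argument extends to every squarefree $L$.

\section{Construction of modular units}\label{sec:units}

In this section we write $\zeta=\zeta_\ell$. Recall that
$\wp(z;\Lambda)=\lambda^2\wp(\lambda z;\lambda\Lambda)$ for
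$\lambda\in\C^\times$, and that $\wp(z;\Lambda)=\wp(z';\Lambda)$ only if
$z\equiv\pm z'\pmod\Lambda$. The division values $\wp_{x,y}(\tau/\ell)$ are
modular forms of weight $2$ on $\Gamma(\ell)$ \cite[Sec.~4.6]{DS}. Finally, put
$R(t)=t/(1-t)^2$, so that $R(t)=R(1/t)$. The Fourier expansion of $\wp$
\cite[Th.~I.6.2]{Si94} then reads
\begin{equation}\label{eq:wp}
\wp_{x,y}=\frac1{12}-2\sum_{n\geq1}R(q^{\ell n})
+\sum_{\substack{n\in\Z\\ n\equiv x\ (\mathrm{mod}\ \ell)}}R(\zeta^yq^n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:units}]
In each difference occurring in $W_h$, one term has first subscript $0$ and the
other does not. So no such difference vanishes anywhere on the upper half plane,
and $W_h$ has no zero or pole there. Being a quotient of modular forms, $W_h$ is
meromorphic at the cusps.

Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
\in\Gamma_0(\ell^2)$. Since $\ell^2$ divides $c$, we have
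\[
(c\tau+d)\Lambda_{\gamma\tau}=\Lambda_\tau
\quad\text{and}\quad
(c\tau+d)\left(x\cdot\gamma\tau+\frac y\ell\right)
\equiv ax\tau+\frac{dy}{\ell}\pmod{\Lambda_\tau}.
\]
Hence $\wp_{x,y}(\gamma\tau)=(c\tau+d)^2\wp_{ax,dy}(\tau)$. As
$ad\equiv1\pmod\ell$, the matrix $\gamma$ takes the factor of $W_h$ indexed by
$x$ to the factor indexed by $ax$. So $W_h$ is a modular unit on $X_0(\ell^2)$.

For $n\neq0$ we have $R(\zeta^yq^n)=O(q^{|n|})$, and $0,1,-1$ are distinct modulo
$\ell$. Thus \eqref{eq:wp} gives, modulo $q^2$,
\[
\wp_{0,y}\equiv\tfrac1{12}+R(\zeta^y),\qquad
\wp_{1,y}\equiv\tfrac1{12}+\zeta^yq,\qquad
\wp_{x,y}\equiv\tfrac1{12}\quad(x\neq0,\pm1).
\]
Since $R(\zeta^y)\neq0$, every factor of $W_h$ with $x\neq\pm1$ is $1+O(q^2)$.
Therefore
\[
W_h\equiv\frac{R(\zeta)-\zeta^{h+1}q}{R(\zeta)-\zeta^hq}
\equiv1+\frac{\zeta^h(1-\zeta)}{R(\zeta)}\,q
=1+\zeta^{h-1}(1-\zeta)^3q\pmod{q^2}.\qedhere
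\]
\end{proof}

\section{Fourier coefficients of modular units}\label{sec:coeff}

We begin with two lemmas that hold at every level $N$. A function in $U_1$ takes
the value $1$ at $\infty$, so it is determined by its divisor. In other words,
$\dv:U_1\to\scD$ is injective.

\begin{lem}\label{lem:finite}
The group $U_n$ is trivial for all large $n$.
\end{lem}

\begin{proof}
The ranks of the groups $U_n$ are finite and nonincreasing, hence eventually
constant. As $U_n/U_{n+1}\simeq A_n$ is torsion-free, the groups $U_n$ are then
constant as well. Their intersection is trivial.
\end{proof}

\begin{lem}\label{lem:integral}
We have $U_1\subseteq1+q\cO[[q]]$.
\end{lem}

\begin{proof}
Let $f\in U_1$. By (F1) and (F2), the group $\Aut(\C/K)$ fixes $\dv f$, and hence
$f$. So $f\in K[[q]]$. Let $\Delta=q\prod_{n\geq1}(1-q^n)^{24}$. For large $k$,
the product $f\Delta^k$ is a cusp form. Its coordinates in the basis of (F3) are
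fixed by $\Aut(\C/K)$, so they lie in $K$. Thus $f\Delta^k$ has bounded
denominators, and so has $f$, because $\Delta/q$ is a unit of $\Z[[q]]$. The same
holds for $1/f$.

Let $S$ be the localization of $\cO$ at a maximal ideal, with uniformizer
$\varpi$. Choose $s,t\geq0$ minimal such that $\varpi^sf$ and $\varpi^t/f$ lie in
$S[[q]]$. Both series are nonzero modulo $\varpi$, either by minimality or
because the constant term is $1$. Since $(S/\varpi)[[q]]$ is a domain, their
product $\varpi^{s+t}$ is nonzero modulo $\varpi$. Hence $s=0$. As the maximal
ideal was arbitrary, $f\in\cO[[q]]$.
\end{proof}

By (F1) and Lemma~\ref{lem:integral}, the map $\dv:U_1\to\scD$ is an embedding of
$G$-modules, each $A_n$ is a $G$-submodule of $\cO$, and we have exact sequences
of $G$-modules
\begin{equation}\label{eq:exact}
1\longrightarrow U_{n+1}\longrightarrow U_n\longrightarrow A_n\longrightarrow0.
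\end{equation}
For a finitely generated $G$-module $A$, put
\[
r(A):=\rank A-\rank A^G\geq0.
\]
Taking $G$-invariants is exact on $\Q[G]$-modules, so $r$ is additive in short
exact sequences. Hence
\begin{equation}\label{eq:count}
\sum_{n\geq1}r(A_n)=r(U_1)\leq r(\scD).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:coeff}]
Let $n$ divide $M$, and apply Theorem~\ref{thm:units} with $\ell=p$. The function
$W_h(n\tau)$ is a modular unit on $X_0(p^2n)$, hence on $X_0(N)$, and it lies in
$U_n$. So $A_n$ contains $\zeta_p^{h-1}(1-\zeta_p)^3$ for every $h$. These
elements span the ideal $(1-\zeta_p)^3\cO$ over $\Z$, and $1-\zeta_p$ divides
$p$. This proves (1).

For a divisor $c$ of $N$, the number $\gcd(c,N/c)$ is $1$ or $p$. It is $p$
exactly when $c=pn$ with $n\mid M$, whether or not $p$ divides $M$. By (F2),
there is one orbit of $p-1$ cusps for each divisor of $M$, and all other cusps
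are rational. On the other hand, (1) shows that $r(A_n)=r(\cO)=p-2$ for
$n\mid M$. Thus
\[
r(\scD)=\sum_{n\mid M}(p-2)=\sum_{n\mid M}r(A_n).
\]
Now \eqref{eq:count} forces $r(A_n)=0$ for every $n\nmid M$. For such $n$, each
element of $A_n$ has a positive integer multiple fixed by $G$, and so
$A_n\subseteq\Q\cap\cO=\Z$. This proves (2).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $N=p^2M$ with $M$ squarefree. For $p=2$ every cusp is rational by (F2), and
there is nothing to prove. So let $p$ be odd.

\begin{lem}\label{lem:H1}
We have $H^1(G,A_n)=0$ for every $n\geq1$.
\end{lem}

\begin{proof}
We use Theorem~\ref{thm:coeff}. If $n\nmid M$, then $G$ acts trivially on the
torsion-free group $A_n$, so $H^1(G,A_n)=\operatorname{Hom}(G,A_n)=0$.

Suppose that $n\mid M$. Given a cocycle $(a_\sigma)$ with values in $A_n$, put
\[
b=\sum_{\sigma\in G}\sigma(\zeta_p)\,a_\sigma\in\cO.
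\]
The trace of $\zeta_p$ is $-1$, so for $\rho\in G$ we have
\[
\rho(b)=\sum_{\sigma\in G}\rho\sigma(\zeta_p)\,(a_{\rho\sigma}-a_\rho)=b+a_\rho.
\]
Since $p^3b\in A_n$, the class of $(a_\sigma)$ is killed by $p^3$. It is also
killed by $|G|=p-1$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:exact} and Lemma~\ref{lem:H1}, the map
$H^1(G,U_{n+1})\to H^1(G,U_n)$ is surjective for every $n\geq1$.
Lemma~\ref{lem:finite} then gives
\[
H^1(G,U_1)=0.
\]
Take a point of $\scC_N(\Q)$, represented by $D\in\scD$ of degree $0$. For
$\sigma\in G$ the divisor $\sigma D-D$ is principal, and its support avoids the
rational cusp $\infty$. So $\sigma D-D=\dv f_\sigma$ for a unique
$f_\sigma\in U_1$. By uniqueness, $(f_\sigma)$ is a cocycle. Hence there is
$g\in U_1$ with $f_\sigma=\sigma(g)/g$ for all $\sigma\in G$. The cuspidal divisor
$D-\dv g$ is then fixed by $G$ and linearly equivalent to $D$, so the given point
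lies in $\scC(N)$.
\end{proof}

\begin{rem}
The same argument gives $\scC_N(\Q)=\scC(N)$ whenever $L$ is squarefree, with any
number of prime factors. Only Lemma~\ref{lem:H1} has to be checked again.

For $n\mid N$, let $\ell(n)$ be the largest integer with $n\,\ell(n)^2\mid N$.
For each $d\mid L$, the conditions $d\mid\ell(n)$ and $d\mid\gcd(n,N/n)$ hold for
equally many divisors $n$ of $N$, namely for as many as $N/d^2$ has divisors. So
the numbers $\ell(n)$ are a rearrangement of the numbers $\gcd(n,N/n)$, as was
observed in \cite{GYYY}. Thus (F2) gives
\[
r(\scD)=\sum_{n\mid N}\bigl(\varphi(\ell(n))-1\bigr).
\]
If $n\mid N$ and $\ell=\ell(n)\geq3$, then
$A_n\supseteq(1-\zeta_\ell)^3\Z[\zeta_\ell]$ by Theorem~\ref{thm:units}, so
$r(A_n)\geq\varphi(\ell)-1$. By \eqref{eq:count} these are equalities, and every
other $A_n$ lies in $\Z$ and has trivial $H^1$.

Now fix $n\mid N$ with $\ell=\ell(n)\geq3$. As $A_n^G\subseteq\Z$, the rank of
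$A_n$ is $\varphi(\ell)$, and so
$A_n\subseteq\Q(\zeta_\ell)\cap\cO=\Z[\zeta_\ell]$. Since $A_n$ is torsion-free,
inflation--restriction allows us to replace $G$ by $\Gal(\Q(\zeta_\ell)/\Q)$. If
$\ell$ is prime, the proof of Lemma~\ref{lem:H1} applies as it stands. Otherwise
$\ell$ is squarefree and composite, so $1-\zeta_\ell$ is a unit and
$A_n=\Z[\zeta_\ell]$. The trace of $\zeta_\ell$ is $\pm1$, so a cocycle
$(a_\sigma)$ is the coboundary of
$\mp\sum_\sigma\sigma(\zeta_\ell)a_\sigma\in A_n$.
\end{rem}

\end{document}
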